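\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\title[A short proof of quantized volume comparison]{A Short Proof of the Quantized Volume Comparison for Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyu and Zhang proved that an $n$-dimensional Fano manifold $X$ with slope semistable tangent bundle satisfies
\[
 h^0(X,-mK_X)\leq\binom{n+m(n+1)}{n}\qquad(m\geq1),
\]
and that equality, at one level $m$ or in the resulting volume bound, forces $X\simeq\mathbb P^n$. We give a short proof. The inequality is read off from the vanishing order of a single determinant along the diagonal of a power of $X$. The same computation settles both equality cases at once, and projective space is then recognized by its Fano index.
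\end{abstract}

\maketitle

\section{Introduction}

Among $K$-semistable complex Fano manifolds of dimension $n$, projective space is the only one with the largest anticanonical volume $(n+1)^n$. This is a theorem of K. Fujita \cite{Fujita}. K. Zhang \cite{Zhang} conjectured that $\mathbb P^n$ also maximizes each of the numbers $h^0(X,-mK_X)$, and proved this for large $m$. The conjecture was settled by Lyu and Zhang \cite{LZ}.

\begin{theorem}[Lyu--Zhang]\label{thm:K-intro}
If $X$ is a $K$-semistable Fano manifold of dimension $n$, then
\begin{equation}\label{eq:main}
 h^0(X,-mK_X)\leq\binom{n+m(n+1)}{n}\qquad\text{for all }m\geq1.
\end{equation}
Equality for a single $m$ implies $X\simeq\mathbb P^n$.
\end{theorem}

By work of Tian \cite{Tian} and Li \cite{Li}, the tangent bundle of such a manifold is slope semistable. Lyu and Zhang showed that this weaker property is enough.

\begin{theorem}[Lyu--Zhang]\label{thm:T-intro}
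Let $X$ be a Fano manifold of dimension $n$ whose tangent bundle is slope semistable with respect to $-K_X$. Then \eqref{eq:main} holds and $(-K_X)^n\leq(n+1)^n$. If \eqref{eq:main} is an equality for some $m\geq1$, or if $(-K_X)^n=(n+1)^n$, then $X\simeq\mathbb P^n$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems. It also covers the bound of \cite{LZ} for an arbitrary polarization and line bundle; see Theorem~\ref{thm:general}.

The idea is as follows. Take a basis $s_1,\dots,s_N$ of $H^0(X,-mK_X)$ and consider the section
\[
 \Phi(x_1,\dots,x_N)=\det\bigl(s_i(x_j)\bigr)
\]
on $X^N$. Let $t$ be its vanishing order along the small diagonal. The derivatives of order $t$ give a nonzero section of $\Omega_X^{\otimes t}\otimes\mathcal O_X(-mNK_X)$, so semistability implies $t\leq mnN$. Since $\Phi$ is alternating, each term of its Taylor series is a product of $N$ \emph{different} monomials in $n$ variables. We thus find $N$ monomials of average degree at most $mn$. The set of all monomials of degree at most $m(n+1)$ has average degree exactly $mn$, and \eqref{eq:main} follows.

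The equality cases come from differentiating along a curve instead of the diagonal. A curve $C$ through a very general point $p$ with $-K_X\cdot C<(n+1)\mult_pC$ would exclude all monomials in one corner of the simplex just described. This would make both \eqref{eq:main} and the volume bound strict. Hence either equality gives $\varepsilon(-K_X,p)\geq n+1$ for the Seshadri constant. A relation $w^{n+1}=uv^n$ among three anticanonical sections then shows that $-K_X$ is divisible by $n+1$.

Let us compare this with earlier work. The plan of bounding an average vanishing order by the semistability of tensor powers is that of \cite{LZ}. The count of monomials and the role of the Seshadri constant go back to \cite{Fujita,Zhang}. The proof in \cite{LZ} is simplified here in three places.
\begin{enumerate}
\item The determinant replaces the sheaves of principal parts, the filtration by kernels of jet maps, and the study of the ranks and Chern classes of its graded pieces.
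\item The volume equality needs no separate argument. In \cite{LZ} it is treated by an argument of H. Chu, which uses a convergence result of Blum--Jonsson \cite{BJ} and Fujita's description of Seshadri constants by volumes on a blowup \cite[Theorem~2.3]{Fujita}. We use neither.
\item The Bauer--Szemberg characterization of $\mathbb P^n$ \cite[Theorem~1.7]{BS} is no longer needed. We deduce the relevant case in a few lines from Kodaira vanishing and the Kobayashi--Ochiai theorem, without using rational curves.
\end{enumerate}

The closest precedent for the first point is the paper of Datar and Seshadri \cite[Section~4]{DS}. They obtain essentially the same twisted tensor, a generalized Wronskian, from a filtration on an exterior power of a jet bundle. They use it to prove asymptotically sharp bounds under a curvature hypothesis. Working on $X^N$ is a shortcut to this tensor. The section $\Phi$ itself is the classical Slater determinant, familiar in Fano geometry from Berman's work \cite{Berman}. Differentiating a section until it no longer vanishes on a curve is a standard device in the study of Seshadri constants \cite{EKL,Nakamaye}, and the passage from Seshadri constants to jets of $-K_X$ appears in \cite{BS}.

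Section~\ref{sec:proof} states the textbook results that we use and contains all the proofs. We consider only smooth varieties, as in the two theorems above; the singular extension sketched in the last remark of \cite{LZ} is not discussed.

\subsection*{Declaration on the Use of AI}
This note, including its proofs, was produced by an AI system. The ideas knowingly taken from the literature are credited above.

\section{A determinant bound from slope semistability}\label{sec:proof}

Varieties are complex, reduced and irreducible, and $\mathbb N=\{0,1,2,\dots\}$. If $A$ is an ample line bundle on a smooth projective $n$-fold $X$, the slope of a vector bundle $\mathcal E$ is $\mu_A(\mathcal E)=c_1(\mathcal E)\cdot A^{n-1}/\operatorname{rk}\mathcal E$. The Seshadri constant $\varepsilon(A,p)$ is the infimum of $A\cdot C/\mult_pC$ over all curves $C$ through $p$. Our goal is the following statement.

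\begin{theorem}[=Theorem~\ref{thm:T-intro}]\label{thm:T}
Let $X$ be a Fano manifold of dimension $n$ such that $T_X$ is $\mu_H$-semistable, where $H=-K_X$. Then
\[
 h^0(X,mH)\leq\binom{n+m(n+1)}{n}\quad(m\geq1),\qquad H^n\leq(n+1)^n.
\]
If any one of these inequalities is an equality, then $X\simeq\mathbb P^n$.
\end{theorem}

Besides asymptotic Riemann--Roch, we use three standard facts about a smooth polarized $n$-fold $(X,A)$.
\begin{itemize}
\item[(A)] Duals and tensor products of $\mu_A$-semistable vector bundles are $\mu_A$-semistable; see \cite[Theorem~3.1.4]{HL} for tensor products. A semistable bundle with a nonzero section has nonnegative slope.
\item[(B)] If $n\geq2$, every prime divisor $D$ satisfies
\[
 A^{n-1}\cdot D\geq\varepsilon(A,p)^{n-1}\mult_pD.
\]
If $r\in\mathbb N$ and $\varepsilon(A,p)>n+r$, then $K_X+A$ generates $r$-jets at $p$. These are Kleiman's theorem and Kodaira vanishing, respectively, on the blowup of $p$; see \cite[Section~5.1]{Laz}.
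\item[(C)] If $-K_X\sim(n+1)D$ for an ample divisor $D$, then $X\simeq\mathbb P^n$ (Kobayashi--Ochiai \cite{KO}).
\end{itemize}

The following observation will be applied twice.

\begin{lemma}\label{lem:derivative}
Let $s$ be a nonzero section of a line bundle $M$ on a smooth projective variety $Z$. Let $Y\subseteq Z$ be a closed subvariety, and put $k=\min_{y\in Y}\ord_ys$. Then the partial derivatives of $s$ of order $k$ define a section
\[
 d^ks\in H^0\bigl(Y,(\Omega_Z^{\otimes k}\otimes M)|_Y\bigr),
\]
which is nonzero exactly at the points $y\in Y$ with $\ord_ys=k$.
\end{lemma}

\begin{proof}
Choose local coordinates $z$ and a local frame $e$, write $s=ge$, and set
\[
 d^ks=\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}g)\,
 dz_{i_1}\otimes\cdots\otimes dz_{i_k}\otimes e .
\]
A change of coordinates or frame alters this expression by terms containing derivatives of $g$ of order less than $k$. These vanish on $Y$.
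\end{proof}

Fix holomorphic coordinates $z_1,\dots,z_n$ centered at a point $p\in X$, and a local frame of a line bundle $L$. The \emph{initial form} of a nonzero section is the homogeneous part of lowest degree of its Taylor series. We call $\alpha\in\mathbb N^n$ an \emph{initial exponent} of $L$ if $z^\alpha$ has a nonzero coefficient in the initial form of some global section of $L$. We write $|\alpha|$ for the sum of the entries of $\alpha$.

\begin{theorem}\label{thm:general}
Let $(X,A)$ be a smooth polarized $n$-fold with $T_X$ $\mu_A$-semistable and $-K_X\cdot A^{n-1}>0$. Let $L$ be a line bundle, and let $q\in\mathbb N$ satisfy
\[
 q\geq(n+1)\lambda,\qquad\text{where }\lambda=\frac{L\cdot A^{n-1}}{-K_X\cdot A^{n-1}}.
\]
Then $h^0(X,L)\leq\binom{n+q}{n}$. More precisely, there is a nonempty Zariski-open set $U(L)\subseteq X$ such that, in any coordinates centered at any $p\in U(L)$,
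\begin{equation}\label{eq:deficit}
 \frac{n+q+1}{n+1}\left[\binom{n+q}{n}-h^0(X,L)\right]
 \geq\sum_{\substack{|\alpha|\leq q\\ \alpha\text{ not initial}}}(q+1-|\alpha|).
\end{equation}
\end{theorem}

\begin{proof}
Counting the pairs $(\alpha,b)\in\mathbb N^n\times\mathbb N$ with $|\alpha|+b\leq q$ gives
\begin{equation}\label{eq:count}
 \sum_{|\alpha|\leq q}(q+1-|\alpha|)=\binom{n+q+1}{n+1}=\frac{n+q+1}{n+1}\binom{n+q}{n}.
\end{equation}
This proves \eqref{eq:deficit} if $L$ has no nonzero sections. Otherwise let $s_1,\dots,s_N$ be a basis of $H^0(X,L)$. By linear independence,
\[
 \Phi=\det\bigl(s_i(x_j)\bigr)\in H^0(X^N,L^{\boxtimes N})
\]
is not zero. Let $t$ be the least vanishing order of $\Phi$ at a point of the diagonal $\Delta=\{(x,\dots,x)\}\simeq X$, and let $U(L)$ be the open set where the section $d^t\Phi$ of Lemma~\ref{lem:derivative} does not vanish. Since $\Omega_{X^N}|_\Delta=\Omega_X^{\oplus N}$, some component of $d^t\Phi$ is a nonzero section of $\Omega_X^{\otimes t}\otimes L^{\otimes N}$. By (A) this bundle has nonnegative slope, that is, $t\leq n\lambda N$. Hence
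\begin{equation}\label{eq:t}
 t\leq\frac{nq}{n+1}N.
\end{equation}

Expand $s_i=\sum_\alpha c_i(\alpha)z^\alpha$ at $p\in U(L)$. The Taylor series of $\Phi$ at $(p,\dots,p)$ is
\[
 \sum_{\alpha_1,\dots,\alpha_N\in\mathbb N^n}
 \det\bigl(c_i(\alpha_j)\bigr)\,z(x_1)^{\alpha_1}\cdots z(x_N)^{\alpha_N}.
\]
Pick a nonzero term of the lowest degree $|\alpha_1|+\dots+|\alpha_N|=t$. The matrix $(c_i(\alpha_j))$ is invertible, so the $\alpha_j$ are distinct. After a change of basis, which only rescales $\Phi$, we have $c_i(\alpha_j)=\delta_{ij}$. The term obtained on replacing $\alpha_j$ by $\beta$ then has coefficient $c_j(\beta)$, so $c_j(\beta)=0$ whenever $|\beta|<|\alpha_j|$. Thus $z^{\alpha_j}$ occurs in the initial form of $s_j$.

We have found $N$ distinct initial exponents of total degree $t$. Discarding those with $|\alpha_j|>q$ can only increase $\sum_j(q+1-|\alpha_j|)$, so \eqref{eq:t} gives
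\[
 \frac{n+q+1}{n+1}N\leq(q+1)N-t=\sum_{j=1}^N(q+1-|\alpha_j|)
 \leq\sum_{\substack{|\alpha|\leq q\\ \alpha\text{ initial}}}(q+1-|\alpha|).
\]
Subtracting this from \eqref{eq:count} proves \eqref{eq:deficit}.
\end{proof}

For big $L$, applying the theorem to $mL$ with $q=\lceil(n+1)m\lambda\rceil$ and letting $m\to\infty$ gives $\operatorname{vol}(L)\leq(n+1)^n\lambda^n$. The next two lemmas are needed only for the equality cases, and do not involve semistability.

\begin{lemma}\label{lem:curve}
Let $(X,H)$ be a smooth polarized $n$-fold, and choose $c\in\mathbb N$ such that $T_X\otimes H^{\otimes c}$ is globally generated. Let $C$ be a curve through $p$, and put $\theta=H\cdot C/\mult_pC$. Choose coordinates at $p$ such that the $z_1$-axis lies in the tangent cone of $C$. Then every initial exponent $\alpha=(a_1,\dots,a_n)$ of $mH$ satisfies
\[
 a_1\leq\theta\bigl(m+c(a_2+\dots+a_n)\bigr).
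\]
\end{lemma}

\begin{proof}
Let $z^\alpha$ occur in the initial form of $s\in H^0(X,mH)$. Put $b=a_2+\dots+a_n$ and $k=\min_{y\in C}\ord_ys$. The initial form of the local function $\partial_2^{a_2}\cdots\partial_n^{a_n}s$ contains $z_1^{a_1}$, so it does not vanish on the tangent cone of $C$. This function is therefore not identically zero on $C$, and $k\leq b$.

By the choice of $c$, the bundle $\Omega_X$ is a subbundle of a direct sum of copies of $H^{\otimes c}$. Hence some component of $d^ks$ is a nonzero section of $(m+ck)H|_C$. Near $p$ it is a combination, with holomorphic coefficients, of derivatives of $s$ of order $k$. Its germ thus lies in $\mathfrak m_p^{|\alpha|-k}\subseteq\mathfrak m_p^{a_1}$. Counting its zeros on $C$, we get
\[
 a_1\mult_pC\leq(m+ck)\,H\cdot C\leq(m+cb)\,H\cdot C.\qedhere
\]
\end{proof}

The second lemma is a special case of \cite[Theorem~1.7]{BS}. The volume hypothesis allows a direct proof.

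\begin{lemma}\label{lem:index}
Let $X$ be a Fano manifold of dimension $n$, and put $H=-K_X$. If $H^n\leq(n+1)^n$ and $\varepsilon(H,p)\geq n+1$ at some point $p$, then $X\simeq\mathbb P^n$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. For $0\neq s\in H^0(X,kH)$, applying (B) to the components of $\Div(s)$ gives
\[
 k(n+1)^n\geq H^{n-1}\cdot\Div(s)\geq(n+1)^{n-1}\ord_ps,
\]
and the second inequality is strict if some component misses $p$. So $\ord_ps\leq k(n+1)$, with equality only if every component of $\Div(s)$ contains $p$.

Since $\varepsilon(2H,p)>2n+1$, the bundle $H=K_X+2H$ generates $(n+1)$-jets at $p$, again by (B). Choose $u,v,w\in H^0(X,H)$ with initial forms $z_1^{n+1}$, $z_2^{n+1}$ and $z_1z_2^n$. The section $w^{n+1}-uv^n$ of $(n+1)H$ vanishes at $p$ to order greater than $(n+1)^2$, so
\[
 w^{n+1}=uv^n.
\]
The divisors of $u$ and $v$ have no common component. Indeed, such a component would contain $p$, and the initial form of its local equation would be a nonconstant common factor of $z_1^{n+1}$ and $z_2^{n+1}$. Hence every coefficient of $\Div(u)\sim-K_X$ is divisible by $n+1$, and (C) applies.
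\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Theorem~\ref{thm:general}, with $A=H$, $L=mH$ and $q=m(n+1)$, gives the bound for $h^0(X,mH)$. Letting $m\to\infty$ gives $H^n\leq(n+1)^n$.

Suppose that $X\not\simeq\mathbb P^n$. We show that all these inequalities are strict. By Baire's theorem there is a point $p\in\bigcap_{m\geq1}U(mH)$. By Lemma~\ref{lem:index}, some curve $C$ through $p$ has $\theta=H\cdot C/\mult_pC<n+1$. Take $c$ and the coordinates as in Lemma~\ref{lem:curve}, and put
\[
 R=\bigl\{x\in\mathbb R_{\geq0}^n:\ |x|\leq n+1,\ \ x_1>\theta\bigl(1+c(x_2+\dots+x_n)\bigr)\bigr\}.
\]
This is a convex neighborhood of the vertex $(n+1,0,\dots,0)$ in the simplex $\{x\in\mathbb R^n_{\geq0}:|x|\leq n+1\}$. By Lemma~\ref{lem:curve}, no lattice point of $mR$ is an initial exponent of $mH$. So \eqref{eq:deficit} yields
\[
 (m+1)\left[\binom{n+m(n+1)}{n}-h^0(X,mH)\right]
 \geq\sum_{\alpha\in mR\cap\mathbb N^n}\bigl(m(n+1)+1-|\alpha|\bigr).
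\]
The right side is positive for every $m\geq1$, because $mR$ contains the lattice point $(m(n+1),0,\dots,0)$. Dividing by $m^{n+1}$ and letting $m\to\infty$, we also obtain
\[
 \frac{(n+1)^n-H^n}{n!}\geq\int_R(n+1-|x|)\,dx>0.\qedhere
\]
\end{proof}

\begin{corollary}[=Theorem~\ref{thm:K-intro}]
All conclusions of Theorem~\ref{thm:T} hold for $K$-semistable Fano manifolds.
\end{corollary}

\begin{proof}
If $X$ is a $K$-semistable Fano manifold, then $T_X$ is $\mu_{-K_X}$-semistable by \cite[Theorem~1.3]{Li}, so Theorem~\ref{thm:T} applies.
\end{proof}

\end{document}
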